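\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}
\newtheorem{comments}[thm]{Comments}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\am}{^{\mathrm a}}
\newcommand{\mm}{^{\mathrm m}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\simq}{\sim_{\QQ}}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

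\begin{document}

\title{Semi-stable extensions as ample models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar, Nicaise and Xu proved that a family of dlt pairs with semi-ample log canonical class, over a punctured regular 1-dimensional scheme or Riemann surface, can be completed after a finite base change. We give a simpler proof, in which the completed family is the Proj of one section ring. The reduction to the case of varieties uses no deformation theory, no non-normal pairs and no formal gluing.
\end{abstract}

\maketitle

Consider a projective family of dlt pairs with semi-ample log canonical class, defined away from finitely many points of a regular 1-dimensional base. One wants to fill in the missing fibers, after a ramified base change, so that the total space stays dlt and the log canonical class stays semi-ample.

Over a complex algebraic curve this follows from semi-stable reduction \cite{KKMS} and the Minimal Model Program \cite{BCHM, HX}. Koll\'ar, Nicaise and Xu \cite{KNX} proved it for bases that are not of finite type, such as $\spec\CC[[t]]$ or a disc; an earlier approach to Calabi--Yau families is in \cite{NX}. They map the base to an algebraic deformation space of the semi-stable central fiber, run an MMP there, and follow its contractions and flips under base change. Large parts of the MMP have since been rebuilt for excellent schemes \cite{LM} and for complex spaces \cite{Fuj, EH}.

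Neither the deformation space nor these extensions of the MMP are needed. The equations of an snc model have finitely many coefficients, and these already define a family over a smooth variety. On this family we construct one ample model, and one effective divisor on the graph that measures the change in the log canonical class and contains everything that is contracted. This divisor can be pulled back to the original base, where it proves the dlt property.

\begin{notation}[The extension problem]\label{setup}
The base $C$ is either a regular, excellent, Noetherian $\QQ$-scheme of dimension 1 (the {\it algebraic case}) or any Riemann surface (the {\it analytic case}). Let $Z\subset C$ be a finite closed set with dense complement $C^\circ$.

We are given a projective morphism $p:(X,\Delta)\to C$, whose part over $C^\circ$ is written $p^\circ:(X^\circ,\Delta^\circ)\to C^\circ$. We assume that $p^\circ$ is flat, that its fibers are dlt pairs, and that $K_{X^\circ}+\Delta^\circ$ is $\QQ$-Cartier and $p^\circ$-semi-ample.
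\end{notation}

\begin{thm}[Global version]\label{main}
In the situation of Notation \ref{setup} one can choose positive integers $m(c)$, for $c\in Z$, as follows. Let $\tau:B\to C$ be any finite Galois cover whose ramification index over each $c\in Z$ is a multiple of $m(c)$, and set $B^\circ:=\tau^{-1}(C^\circ)$. Then there is a projective morphism $p_B:(X_B,\Delta_B)\to B$ such that, writing $F_B$ for the sum of its fibers over $\tau^{-1}(Z)$,
\begin{enumerate}
\item $p_B$ extends $(X^\circ,\Delta^\circ)\times_CB^\circ\to B^\circ$,
\item the pair $(X_B,\Delta_B+F_B)$ is dlt, and
\item $K_{X_B}+\Delta_B+F_B$ is semi-ample over $B$.
\end{enumerate}
Suppose that a finite group $G$ acts on $p:(X,\Delta)\to C$. Let $G_B$ be the group of pairs formed by an element of $G$ and a lifting to $B$ of its action on $C$. Then we can also arrange that
\begin{enumerate}\setcounter{enumi}{3}
\item the action of $G_B$ extends to $p_B:(X_B,\Delta_B)\to B$, and
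\item $(X_B,\Delta_B+F_B)$ is $G_B$-equivariantly dlt, provided that it is so over $B^\circ$.
\end{enumerate}
\end{thm}

This is \cite[Thm.2]{KNX}, without the assumption that the fibers are $\QQ$-factorial. The proviso in (5) is not written there, but (1) forces it. For instance, if ${\mathbb Z}/3$ permutes the coordinates of $\bigl({\mathbb P}^2,(xyz=0)\bigr)\times C$, then no extension is equivariantly dlt.

The theorem follows from a statement about an arbitrary snc model over a discrete valuation ring. Subscripts $\eta$ and $0$ denote generic and closed fibers.

\begin{thm}[Local version]\label{local}
Let $R\supset\QQ$ be a discrete valuation ring. Let $(Y,\Theta)$ be an snc pair, flat and projective over $R$, with $\red Y_0\leq\Theta$, and let $A$ be an ample $\QQ$-divisor on $Y$. Assume that there is a birational morphism $\rho:Y_\eta\to V$ to a projective dlt pair $(V,\Delta_V)$ such that $K_V+\Delta_V$ is semi-ample and
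\begin{equation}\tag{$*$}
K_{Y_\eta}+\Theta_\eta=\rho^*(K_V+\Delta_V)+Q,
\end{equation}
where $Q$ is a combination of all the $\rho$-exceptional divisors with positive coefficients. Then, for rational $0<\epsilon\ll1$,
$$
Y\am:=\proj\bigoplus_{m\geq0}H^0\bigl(Y,\rdown{m(K_Y+\Theta+\epsilon A)}\bigr)
$$
is normal, flat and projective over $R$. The map $Y\map Y\am$ is birational and its inverse contracts no divisor. Writing $\Theta\am, A\am$ for the push-forwards,
\begin{enumerate}
\item $(Y\am,\Theta\am)$ is dlt,
\item $K_{Y\am}+\Theta\am$ is semi-ample and $K_{Y\am}+\Theta\am+\epsilon A\am$ is ample, and
\item disjoint components of $\rdown{\Theta}$ have disjoint push-forwards.
\end{enumerate}
\end{thm}

\begin{comments}
No result of \cite{KNX} is used, but three ideas come from there. (Numbers refer to the 2015 preprint.) One is to pass to a base of higher dimension. Another is to turn the components of a fiber into log canonical centers by adding coordinate divisors of the base \cite[Par.11]{KNX}. The third is to perturb by a small ample divisor \cite[Prop.14]{KNX}.

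In \cite[Par.19]{KNX} the perturbed model is only shown to be log canonical after base change, and the dlt model comes from a separate construction. Here one model is dlt, polarized and canonically determined, so equivariance and global projectivity follow at once. The uniqueness of models obtained by scaling has been exploited in \cite{Kol21, VP, LM}.

Theorem \ref{local} allows $Y_0$ to be non-reduced. In the algebraic case, omitting the base change from the proof therefore gives an extension over $C$ itself that satisfies (\ref{main}.1--3) with $\red F_C$ in place of $F_B$. This was obtained with qdlt instead of dlt in \cite[Cor.4]{KNX}.

The proof occupies Sections 1 and 2. Like that of \cite{KNX}, it relies on the MMP for varieties, on equivariant semi-stable reduction and on inversion of adjunction. The last two are standard, and Section 3 derives the exact forms we need from the literature.
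\end{comments}

\section{Ample models over a smooth base}

\begin{say}[Conventions and known results]\label{known}
Our references for pairs are \cite{KM, Kol13}. Boundaries have rational coefficients in $[0,1]$, and disconnected normal schemes are treated one component at a time. Over a 1-dimensional base, $K_X$ is the relative canonical class. A pair is {\it dlt} if it is log canonical (lc) and snc at the generic point of each lc center. For the total space of an analytic family, snc is read locally in the Euclidean topology. A dlt pair with a group action is {\it equivariantly dlt} if distinct components of $\rdown{\Delta}$ in the same orbit are disjoint. A {\it stratum} of $\rdown{\Delta}$ is an irreducible component of an intersection of some of its components.

We use two theorems about varieties.
\begin{enumerate}
\item \cite[1.1, 2.4, 2.9]{HX} Let $(Y,\Theta)$ be a $\QQ$-factorial dlt pair, projective over a normal, quasi-projective complex variety $S$. Assume that it has a good minimal model over a dense open subset of $S$, and that every stratum of $\rdown{\Theta}$ dominates $S$. Then the $(K_Y+\Theta)$-MMP over $S$ with scaling of an ample divisor terminates, and the log canonical class of the last model is semi-ample over $S$.
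\item \cite[4.16]{Kol13} The lc centers of a dlt pair $(Y,\Theta)$ over a field of characteristic 0 are the strata of $\rdown{\Theta}$.
\end{enumerate}
\end{say}

The next definition records the properties of an ample model that we will pull back.

\begin{defn}\label{diagram}
Let $(Y,\Theta)$ be an snc pair, projective over a smooth affine variety or a discrete valuation ring, and let $A$ be an ample $\QQ$-divisor. An {\it ample diagram} consists of birational morphisms of normal schemes, projective over the base,
$$
Y\stackrel{\alpha}{\longleftarrow}W\stackrel{\beta}{\longrightarrow}Y\am,
$$
and $\QQ$-Cartier divisors $0\leq E'\leq E$ on $W$, subject to three conditions.
\begin{enumerate}
\item For some rational $\epsilon_0>0$, some semi-ample $L$ and some ample $M$ on $Y\am$,
$$
\alpha^*(K_Y+\Theta)\simq\beta^*L+E,\qquad
\alpha^*(K_Y+\Theta+\epsilon_0A)\simq\beta^*M+E'.
$$
\item Both $\alpha$ and $\beta$ are open immersions on $U:=W\setminus\supp E$.
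\item The complement of $U$ in $Y\am$ has codimension $\geq2$.
\end{enumerate}
These conditions involve only the $\QQ$-linear equivalence class of $\Theta$.
\end{defn}

\begin{lem}\label{criterion}
In an ample diagram, $(Y\am,\Theta\am)$ is dlt, each of its lc centers meets $U$, and $K_{Y\am}+\Theta\am$ is semi-ample. For rational $0<\epsilon\leq\epsilon_0$, the divisor $K_{Y\am}+\Theta\am+\epsilon A\am$ is ample and $Y\am$ is the Proj of the section ring of $K_Y+\Theta+\epsilon A$.
\end{lem}

\begin{proof}
By (\ref{diagram}.2) we have $\beta^{-1}(U)=U$, so divisors in $W\setminus U$ are $\beta$-exceptional by (\ref{diagram}.3). The relation $K_{Y\am}+\Theta\am\simq L$ holds on $U$, hence everywhere. Thus $\alpha^*(K_Y+\Theta)-\beta^*(K_{Y\am}+\Theta\am)-E$ is $\beta$-exceptional and $\QQ$-linearly trivial, so it is zero. For every divisorial valuation $v$ we get
$$
a(v,Y\am,\Theta\am)=a(v,Y,\Theta)+v(E)\geq-1+v(E).
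$$
So the pair is lc, and its lc centers meet $U$, where it is snc. By interpolating in (\ref{diagram}.1), we can write $\alpha^*(K_Y+\Theta+\epsilon A)$ as the pull-back of an ample class on $Y\am$ plus an effective $\beta$-exceptional divisor. This gives the last assertion.
\end{proof}

\begin{prop}\label{finite}
Let $(Y,\Theta)$ be an snc pair, projective and dominant over a smooth affine $\QQ$-variety $S$, and let $A$ be ample. Assume that every stratum of $\rdown{\Theta}$ dominates $S$, and that the generic fiber has a morphism $\rho$ as in Theorem \ref{local}. Then an ample diagram exists.
\end{prop}

\begin{proof}
Set $D:=K_Y+\Theta$. For small $\epsilon_0$, let $Y\am$ be the Proj of the section ring of $D+\epsilon_0A$, let $W$ be the normalized graph of $Y\map Y\am$, and let $L,M$ be the push-forwards of $D$ and $D+\epsilon_0A$. These constructions commute with field extensions, so we may check over $\CC$ that they make sense and give an ample diagram.

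Extend $\rho$ over a dense open subset of $S$. By $(*)$, a small $\QQ$-factorialization \cite[1.37]{Kol13} of its target is a good minimal model over that subset. By (\ref{known}.1), the $D$-MMP with scaling of $A$ ends with a model $Y\mm$ on which $D\mm$ is semi-ample. For small $\epsilon>0$ its finitely many steps are $(D+\epsilon A)$-negative and $D\mm+\epsilon A\mm$ is nef and big. Since $\Theta+\epsilon A$ is $\QQ$-linearly equivalent to a big klt boundary, $D\mm+\epsilon A\mm$ is semi-ample by the base point free theorem \cite[3.9.2]{BCHM}.

Thus $D\mm+\epsilon_0A\mm$ defines a birational morphism $Y\mm\to Y\am$, and $M$ is ample. This divisor is the average of the semi-ample divisors $D\mm$ and $D\mm+2\epsilon_0A\mm$. Hence $D\mm$ is trivial on the fibers of $Y\mm\to Y\am$, so $L$ is $\QQ$-Cartier and semi-ample. Now we can define the $\beta$-exceptional divisors
$$
E':=\alpha^*(D+\epsilon_0A)-\beta^*M,\qquad N:=\beta^*A\am-\alpha^*A,\qquad E:=E'+\epsilon_0N.
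$$
Here $E'\geq0$ because the MMP is $(D+\epsilon_0A)$-negative, and $N\geq0$ by the negativity lemma \cite[3.39]{KM}. So $0\leq E'\leq E$ and (\ref{diagram}.1) holds.

No curve $\gamma\subset W$ is contracted by both $\alpha$ and $\beta$. If $\alpha$ contracts $\gamma$ then $E'\cdot\gamma<0$, and if $\beta$ contracts it then $N\cdot\gamma<0$. In both cases $\gamma\subset\supp E$. Hence $\alpha$ and $\beta$ are quasi-finite on $U$, and (\ref{diagram}.2) follows from Zariski's main theorem. Finally (\ref{diagram}.3) holds because $E$ is $\beta$-exceptional.
\end{proof}

\section{Extension over a 1-dimensional base}

We first prove Theorem \ref{local}. The passage to a smooth base is a simple form of N\'eron desingularization.

\begin{say}[Spreading out]\label{spread}
Let $t$ be a uniformizer of $R$. Let $Y$ be regular, connected, flat and projective over $R$, of relative dimension $d$. Let $\sum D_i$ be an snc divisor with $\dv(t)=\sum a_iD_i$ for some $a_i\geq0$.

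The ring $R$ is the union of its finitely generated $\QQ[t]$-subalgebras. By \cite[\S8 and 11.2.6]{EGA}, over the spectrum $S$ of one of them there are a flat, projective scheme $\cY$ and locally principal subschemes $\cD_i$, with $(t=0)=\sum a_i\cD_i$, that pull back to $Y$ and the $D_i$. Intersections of horizontal $D_i$ are flat over $R$, so we may assume that the corresponding intersections of the $\cD_i$ are flat over $S$. Finitely many further schemes, morphisms and (ample) line bundles can be carried along.

By the valuative criterion, $\spec R\to S$ lifts to a resolution of $S$. So we may take $S$ smooth and affine. The generic point of $\spec R$ maps to that of $S$; let $s$ be the image of the closed point. Since $t$ is a uniformizer of $R$, it lies in ${\mathfrak m}_s\setminus{\mathfrak m}_s^2$. Complete it to a regular system of parameters $t,u_1,\dots,u_n$ of $\cO_{S,s}$. We shrink $S$ around $s$ whenever necessary.

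\medskip
{\it Claim \ref{spread}.1.} $\cY$ is smooth and $\sum\cD_i+\sum\dv(u_j)$ is a reduced snc divisor.
\medskip

Let $y$ be a closed point of $\cY_s$, and let $\cD_1,\dots,\cD_r$ be the $\cD_i$ through it. By flatness, $\cO_{\cY,y}$ has dimension $d+n+1$. Their $r$ local equations and the $u_j$ generate an ideal containing $t$, so they cut out $(\cD_1\cap\dots\cap\cD_r)_s$. This scheme is smooth of dimension $d+1-r$, because a field extension turns it into $D_1\cap\dots\cap D_r$. Hence $\cO_{\cY,y}$ is regular and these $n+r$ functions are part of a regular system of parameters. As $\cY\to S$ is proper, the claim holds after shrinking $S$.

In particular $\omega_{\cY/S}$ is invertible and commutes with base change. We may assume that $K_S\sim0$, and then $K_{\cY}$ pulls back to $K_Y$.
\end{say}

\begin{say}[Proof of Theorem \ref{local}]\label{pullback}
We may assume that $Y$ is connected. Spread out with $\sum D_i=\supp\Theta$, carrying along $A$, $\rho$ and the components of $\Delta_V$. We get a pair $(\cY,\Theta_{\cY})$. For $0<\delta\ll1$ consider the $\QQ$-linearly equivalent snc boundaries
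$$
\Theta^-:=\Theta_{\cY}-\delta\dv(t),\qquad \Theta_{\cY},\qquad
\Theta^+:=\Theta_{\cY}+\dv(u_1\cdots u_n).
$$
Every stratum of $\rdown{\Theta^-}$ dominates $S$. Proposition \ref{finite} therefore gives an ample diagram $\cY\leftarrow\cW\to\cY\am$ for $\Theta^-$, hence for all three boundaries. Let $\cU$ be its open set.

Apply Lemma \ref{criterion} to $\Theta^+$. The pair $\bigl(\cY\am,(\Theta^+)\am\bigr)$ is dlt and its lc centers meet $\cU$. On $\cY\am$, the zero set of each of $t,u_1,\dots,u_n$ is a union of components of $\rdown{(\Theta^+)\am}$. By (\ref{known}.2), their common zero set is a union of lc centers. It follows that
\begin{equation}\tag{\ref{pullback}.1}
\text{$\cU_s$ is dense in $\cY\am_s$.}
\end{equation}
For the same reason $\cU$ meets $\cD_i\am\cap\cD_j\am\cap\cY\am_s$ whenever this set is nonempty and $D_i,D_j\subset\rdown{\Theta}$.

Now pull back to $R$. The scheme $U:=\cU_R$ is open in $Y$, in $\cW_R$ and in $\cY\am_R$. Let $W$ and $Y\am$ be the normalizations of its closures in the last two. They are finite over $\cW_R$ and $\cY\am_R$, since $R$ is excellent. With the pull-backs of $E,E',L,M$, the diagram $Y\leftarrow W\to Y\am$ inherits (\ref{diagram}.1--2).

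The generic fiber of $\cY\am\setminus\cU$ over $S$ has dimension $\leq d-2$, and its fiber over $s$ has dimension $\leq d-1$ by (\ref{pullback}.1). The same bounds hold for the two fibers of $Y\am\setminus U$, which proves (\ref{diagram}.3). So we have an ample diagram over $R$, and Lemma \ref{criterion} gives everything except (\ref{local}.3).

If the push-forwards of $D_i,D_j\subset\rdown{\Theta}$ meet, then they meet in the closed fiber. So $\cD_i\am\cap\cD_j\am\cap\cY\am_s$ is nonempty and meets $\cU$. Hence $D_i$ and $D_j$ meet in $U$. \qed
\end{say}

To deduce Theorem \ref{main} we use semi-stable reduction in the following form; see Paragraph \ref{toric}.

\begin{prop}\label{ssr}
Let $X'$ be flat and projective over a discrete valuation ring $R'\supset\QQ$, with dlt generic fiber $(V',\Delta')$. There is an $m>0$ with the following property. Let $R$ be a discrete valuation ring over $R'$, in a finite extension of its fraction field, with ramification index divisible by $m$. Let $(V,\Delta_V)$ be the generic fiber of $X'_R$. Then there are an snc pair $(Y,\Theta)$, a projective birational morphism $\rho:Y\to X'_R$ and a divisor $P$ on $Y$ such that
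\begin{enumerate}
\item $Y_0$ is reduced, $Y_0\leq\Theta$ and $(*)$ holds,
\item $-P$ is $\rho$-ample and $P_\eta$ is $\rho$-exceptional, and
\item any pair of automorphisms of $(X',\Delta')$ and of $R$ that cover the same automorphism of $R'$ lifts to $Y$. The lifting preserves $\Theta$ and $P$, and sends each component of $Y_0$ to itself or to a disjoint one.
\end{enumerate}
\end{prop}

\begin{say}[The numbers $m(c)$]\label{numbers}
Fix $c\in Z$ and set $R':=\cO_{C,c}$. Let $X'$ be the closure of the generic fiber $(V',\Delta')$ in $X\times_C\spec R'$. In the algebraic case we take $m(c)$ from Proposition \ref{ssr}.

In the analytic case $R'=\CC\{z\}$. By relative GAGA \cite[App.C]{AT}, germs over $c$ of projective families, with their morphisms and coherent sheaves, are equivalent to projective $R'$-schemes with theirs. So $X'$ still makes sense. The pair $(V',\Delta')$ is defined over a finitely generated field. Evaluation at a very general point near $c$ embeds this field into $\CC$ and turns the pair into the fiber over that point. Hence $K_{V'}+\Delta'$ is semi-ample and the pair is geometrically dlt. By Puiseux's theorem it becomes dlt after we replace $R'$ by some $\CC\{z^{1/\nu}\}$. We do so, and set $m(c):=\nu m$. For $b\in\tau^{-1}(c)$, the new $R'$ is the unique subextension of $\cO_{B,b}$ of degree $\nu$, so the stabilizer of $b$ in $G_B$ preserves it.
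\end{say}

\begin{say}[Local models]\label{models}
If no group is given, let $G$ be trivial. Fix a $p$-ample line bundle $H$ whose class is $G$-invariant. For $b\in\tau^{-1}(Z)$, apply Proposition \ref{ssr} with $R:=\cO_{B,b}$, and choose $\delta>0$ such that $A:=\rho^*H-\delta P$ is ample. Theorem \ref{local} gives a model $(Y\am,\Theta\am)$. On the generic fiber,
$$
(K_Y+\Theta+\epsilon A)_\eta=\rho^*(K_V+\Delta_V+\epsilon H)+(Q-\epsilon\delta P_\eta).
$$
Here $K_V+\Delta_V+\epsilon H$ is ample, and for small $\epsilon$ the last term is effective and exceptional. So the generic fiber of $(Y\am,\Theta\am)$ is exactly $(V,\Delta_V)$, and $K_V+\Delta_V+\epsilon H$ extends to an ample class on $Y\am$. As $Y_0$ is reduced, $\Theta\am$ is the sum of $Y\am_0$ and the closure of $\Delta_V$.

The stabilizer of $b$ in $G_B$ acts on $Y$ and preserves the class of $K_Y+\Theta+\epsilon A$. It therefore acts on $Y\am$, extending its action on $V$.
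\end{say}

\begin{say}[Proof of Theorem \ref{main}]
Construct a local model at one point of each $G_B$-orbit in $\tau^{-1}(Z)$, using the same $\epsilon$ for all, and transport it to the other points by $G_B$. The model at $b$ extends over a Zariski neighborhood or a small disc, and away from $b$ it agrees with the pulled-back family. Gluing along these open sets gives $p_B:(X_B,\Delta_B)\to B$ with properties (1) and (4). The class $K_{X^\circ}+\Delta^\circ+\epsilon H$ pulls back to a relatively ample class over $B^\circ$, and this has an ample extension over each $b$. Thus $p_B$ is projective.

Over $\tau^{-1}(Z)$, properties (2) and (3) are (\ref{local}.1--2). Over $B^\circ$ they concern only the given family: (3) holds by assumption, and (2) is inversion of adjunction, recalled in Paragraph \ref{adjunction}.

It remains to check (5). For components of $F_B$ it follows from (\ref{ssr}.3) and (\ref{local}.3). If two components of $\rdown{\Delta_B}$ are disjoint over $B^\circ$, then their transforms on each $Y$ can meet only in $Y_0$. This is impossible since $\Theta$ is snc and contains $Y_0$. By (\ref{local}.3) they are disjoint on $X_B$. \qed
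\end{say}

\section{Resolution and adjunction over a discrete valuation ring}

\begin{say}[Log resolution]\label{resolution}
Call a list of divisors {\it snc} at a point if the ambient scheme is regular there and the equations of the members through the point are part of a regular system of parameters. Temkin \cite[1.1.6]{Tem} makes any list of effective Cartier divisors on a reduced, excellent, Noetherian $\QQ$-scheme snc by blowing up regular centers over the non-snc locus. At each step the exceptional divisor joins the list, and its part over a component of the center is subtracted from the pull-back of every member containing that component. The process is equivariant for all automorphisms that preserve each member.

With the notation of Proposition \ref{ssr}, let $U'\subset V'$ be the snc locus of $(V',\Delta')$. On any model of $X'$, let $D_i$ be the closures of the components of $\Delta'|_{U'}$. {\it Invariant} means preserved by all automorphisms of $(X',\Delta')\to\spec R'$.

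\medskip
{\it Claim \ref{resolution}.1.} By blowing up invariant ideals that are trivial on $U'$, one obtains $Y'\to X'$ and a list $\mathbf F$ of invariant Cartier divisors with union $Y'\setminus U'$, such that $\mathbf F$ and the $D_i$ together are snc.
\medskip

The only issue is that automorphisms may permute the $D_i$. For varieties this is handled in \cite{BM}. We deduce the claim from Temkin's theorem, factoring the ideal of each stratum in the spirit of \cite{BV}.

Begin by blowing up $X'\setminus U'$, and let $\mathbf F$ be the exceptional divisor. Let $\Sigma_j$ be the closure of the set of points of $U'$ that lie on at least $j$ of the $D_i$. We achieve snc along $\Sigma_j$ by descending induction on $j$; the case $j=0$ is the claim. Suppose that the non-snc locus $T$ misses $\Sigma_{j+1}$. All centers will lie over $T$, so we may delete $\Sigma_{j+1}$.

Blow up $T$ and resolve the ambient scheme, pulling back $\mathbf F$. Then $T$ and the $D_i$ have local equations $f$ and $x_i$, which we pull back from now on. Apply Temkin's theorem to $\mathbf F|_{\Sigma_j}$, blowing up the same centers in the ambient scheme and transforming $\mathbf F$ by the rule above. Now $\Sigma_j$ is regular and $\mathbf F|_{\Sigma_j}$ is snc.

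Let $I$ be the ideal of $\Sigma_j$. Near a component of $\Sigma_j$ contained in $D_1,\dots,D_j$, set $J:=(x_1,\dots,x_j)+I^2$. This defines an invariant ideal, equal to $I$ where $f\neq0$. For large $q$ we have, near that component,
$$
f^qI\subset J\qquad\text{and}\qquad f^q\in(x_i)+I\quad\text{for } i>j.
$$
Blow up $J+(f^{2q})$ and pull back $\mathbf F$. Then $\Sigma_j$ lifts isomorphically to the chart $\cO[J/f^{2q}]$. Let $I'$ be the ideal generated there by $J/f^{2q}$. The first relation gives $I\subset f^qI'$. So $I'$ is the ideal of $\Sigma_j$ and $I^2/f^{2q}\subset I'^2$. By Nakayama's lemma, the $j$ functions $x_1/f^{2q},\dots,x_j/f^{2q}$ generate $I'$ near $\Sigma_j$. Together with the equations of $\mathbf F$ they are therefore part of a regular system of parameters, and they define $D_1,\dots,D_j$. For $i>j$, the second relation shows that $x_i$ divides $f^q$ near our component, so $D_i$ misses it. This completes the induction.
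\end{say}

\begin{say}[Proof of Proposition \ref{ssr}]\label{toric}
We follow \cite{KKMS}. Take $Y'$ from (\ref{resolution}.1). Splitting the members of $\mathbf F$ by multiplicity, write $Y'_0=\sum_{i=1}^la_iF_i$ with each $F_i$ regular and invariant. Set
$$
\Pi_e:=\bigl\{v\in{\mathbb R}^l_{\geq0}:\textstyle\sum a_iv_i=e\bigr\}.
$$
Some dilation of any lattice polytope has a regular unimodular triangulation, and then so do all its further integral dilations; see \cite[Ch.III]{KKMS} and \cite[Sec.4]{HPPS}. Choose $m$ such that $\Pi_e$ has one whenever $m\mid e$.

Let $e$ be the ramification index of $R$. Regularity means that the maximal simplices are the domains of linearity of $\min_j\langle w_j,v\rangle$ for finitely many $w_j\in\QQ^l$. After scaling and adding a multiple of $(a_1,\dots,a_l)$, we have $w_j\in{\mathbb N}^l$. Let $Y$ be the normalized blow-up of $Y'_R$ along the pull-back of the invariant ideal $\sum_j\cO_{Y'}(-\sum_iw_{ji}F_i)$.

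This construction commutes with passing to the completed strict henselization at a closed point of $Y'_R$. After renumbering the $F_i$, that ring is
$$
\bar k[[x_1,\dots,x_r,z_1,\dots,z_h,t]]/(t^e-x_1^{a_1}\cdots x_r^{a_r}),
$$
where $t$ is a uniformizer, $F_i=(x_i=0)$, and the horizontal divisors are among the $(z_j=0)$. On each branch of the normalization we get the toric modification given by the triangulation of a face of $\Pi_e$. By unimodularity, $Y$ is regular, and $Y_0$ is reduced and forms a normal crossing divisor with the horizontal divisors, which remain regular.

The branches of $Y_0$ through a point correspond to distinct vertices of a simplex. The vertex of a branch is $(\ord_FF_1,\dots,\ord_FF_l)$, where $F$ is the component of $Y_0$ containing it. So no component crosses itself. Components in one orbit have the same vertex, hence are equal or disjoint.

Let $\Theta$ be the sum of $Y_0$, the transform of $\Delta_V$ and the horizontal exceptional divisors. The set $V'\setminus U'$ has codimension $\geq2$ and contains no lc center, so $(*)$ holds. For $P$ take a combination of the pulled-back exceptional divisors of all the blow-ups, with rapidly decreasing positive coefficients. \qed
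\end{say}

\begin{say}[Inversion of adjunction]\label{adjunction}
We check that $(X_B,\Delta_B)$ is dlt over a closed point $b\in B^\circ$. Let $(X_R,\Delta_R)$ be the corresponding pair over $R:=\cO_{B,b}$. It is normal, being flat with normal fibers. Its generic fiber is dlt; in the analytic case this holds geometrically, as in Paragraph \ref{numbers}. So it suffices to exclude lc centers in the closed fiber by showing that $(X_R,\Delta_R+\dv(t))$ is lc.

For varieties, a pair is lc near a reduced boundary divisor if the pair induced on its normalization is lc \cite{Kaw}. Use Paragraph \ref{spread} to spread out a log resolution of $(X_R,\Delta_R+\dv(t))$, together with the pair and its discrepancy formula. We get a flat family $(\cX,\Delta_{\cX})\to S$ whose fiber $\cX_s$ is normal, lc and cut out by $t,u_1,\dots,u_n$. Applying \cite{Kaw} $n+1$ times shows that $(\cX,\Delta_{\cX}+\dv(tu_1\cdots u_n))$ is lc along $\cX_s$. Hence all the discrepancies in the formula are $\geq-1$.
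\end{say}

\end{document}
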